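\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Modal completeness and complexity of extensions of the interpretability logic $\mathbf{IL}^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\CL}{\mathbf{CL}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\ILS}{\mathbf{IL}^-_{\mathrm{set}}}
\newcommand{\J}[1]{\mathbf{J#1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Tw}{\mathcal{T}}
\newcommand{\PSP}{\mathrm{PSPACE}}
\newcommand{\EXP}{\mathrm{EXPTIME}}

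\begin{document}

\maketitle

\begin{abstract}
Kurahashi and Okawa proved that twenty logics between $\IL^-$ and $\IL$ are complete with respect to finite generalized Veltman prestructures, and hence decidable.
We extend this completeness theorem to every extension of $\IL^-$ by tame axioms, a syntactic class which includes all non-iterative formulas and $\J{5}$.
We also prove it for every subframe logic containing $\IL^-(\J{2}_+,\J{5})$.
In particular, $\mathbf{ILWR}$ is complete and decidable, and it remains so when both series of principles of Goris and Joosten are added.
On the other hand, each of the twenty logics that does not contain $\IL^-(\J{2}_+,\J{5})$ has an incomplete subframe extension below $\IL$.
This answers a question in Kurahashi and Okawa's paper.
Finally, we show that the eight of the twenty logics which prove both $\J{4}$ and $\J{5}$ are $\PSP$-complete, and that the other twelve, including $\IL^-$ and $\CL$, are $\EXP$-complete.
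\end{abstract}

\section{Introduction}

Interpretability logics extend the provability logic $\GL$ by a binary operator $\rhd$, where $A \rhd B$ is read as ``$T+A$ interprets $T+B$'' for a theory $T$.
De Jongh and Veltman \cite{dJV} proved that the basic system $\IL$ is complete with respect to finite Veltman frames.
Ignatiev \cite{Ign} obtained the corresponding result for the conservativity logic $\CL$, which lacks the axiom $\J{5}$ of $\IL$.

Kurahashi and Okawa \cite{KO} introduced a weaker logic $\IL^-$ and studied its extensions by the following schemata.
\begin{description}
\item[$\J{1}$] $\Box(A \to B) \to A \rhd B$;
\item[$\J{2}$] $(A \rhd B) \land (B \rhd C) \to A \rhd C$;
\item[$\J{2}_+$] $(A \rhd (B \lor C)) \land (B \rhd C) \to A \rhd C$;
\item[$\J{4}$] $A \rhd B \to (\Diamond A \to \Diamond B)$;
\item[$\J{4}_+$] $\Box(A \to B) \to (C \rhd A \to C \rhd B)$;
\item[$\J{5}$] $\Diamond A \rhd A$.
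\end{description}
These give twenty different logics, and we denote the set of them by $\Tw$.
Twelve are complete with respect to Veltman prestructures and eight are not.
All twenty are complete with respect to finite generalized Veltman prestructures, or $\ILS$-frames, and so they are decidable.
Problem 8.1 of \cite{KO} asks whether some extension of $\IL^-$ is incomplete with respect to $\ILS$-frames.

Above $\IL$, finite frames have been obtained for particular logics.
For the generalized semantics of Verbrugge, the known cases include $\mathbf{ILM_0}$ and $\mathbf{ILW^*}$ \cite{MPeV}, and $\mathbf{ILP_0}$ and $\mathbf{ILR}$ \cite{MV}.
The completeness of $\mathbf{ILWR}$ is left open in the survey \cite[Section 6.4]{JMMV}, whose authors remark that this logic might be incomplete.
De Groot and Litak \cite{dGL} list general completeness theorems, including a possible generalization of Fine's subframe theorem, as future work.
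Concerning complexity, $\IL$ is $\PSP$-complete \cite{MPaV}, as are $\mathbf{ILW}$ and $\mathbf{ILP}$ \cite{Mik}.
We know of no earlier determination of the complexity of the other nineteen members of $\Tw$.

In this paper, we prove the following results.
\begin{enumerate}
\item Every extension of $\IL^-$ by \textit{tame} formulas is complete with respect to finite $\ILS$-frames (Theorem \ref{T:tame}).
A formula is tame if no $\rhd$ in it is nested under a modal operator, and every nested $\Diamond$ is negative.
This covers $\Tw$ and continuum many other sublogics of $\IL$.
\item The same holds for every subframe logic containing $\IL^-(\J{2}_+,\J{5})$, with no restriction on nesting (Theorem \ref{T:sub}).
This covers all the extensions of $\IL$ just mentioned, including $\mathbf{ILWR}$.
\item The base logic in 2 is optimal in $\Tw$.
Each of the eighteen members of $\Tw$ not containing it has a finitely axiomatizable subframe extension inside $\IL$ which is incomplete with respect to $\ILS$-frames (Theorem \ref{T:inc}).
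\item A logic in $\Tw$ is $\PSP$-complete if it proves $\J{4}$ and $\J{5}$, and is $\EXP$-complete otherwise (Theorem \ref{T:cx}).
\end{enumerate}

The first result is an analogue of Lewis's theorem on non-iterative logics \cite{Lew}, and the second is an analogue of Fine's theorem on transitive subframe logics \cite{Fin}.
Passing to the points that are maximal for their type is Fine's idea; see \cite{BGJ} for an algebraic treatment of subframes.
A bare affirmative answer to Problem 8.1 could also be extracted from Kripke incomplete extensions of $\GL$ (see \cite{CZ}).
Our examples are sublogics of $\IL$, so their incompleteness is due to $\rhd$.

Section \ref{S:pre} recalls $\IL^-$ and its semantics, and Section \ref{S:lem} contains three algebraic lemmas.
The four results are proved in Sections \ref{S:tame}, \ref{S:sub}, \ref{S:inc} and \ref{S:cx}, respectively.
Section \ref{S:end} records what remains open.

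\section{The logic $\IL^-$ and its extensions}\label{S:pre}

Formulas are built from propositional variables using $\top$, $\bot$, $\neg$, $\land$, $\lor$, $\Diamond$ and $\rhd$.
We treat $A \to B$ as $\neg A \lor B$ and $\Box A$ as $\neg\Diamond\neg A$.
Taking $\Diamond$ as primitive is only a notational convenience.
An occurrence of a subformula is \textit{negative} if the path to it from the root of the formula passes through an odd total number of negations and left arguments of $\rhd$.
Otherwise it is \textit{positive}.

\begin{defn}[\cite{KO}]
The logic $\IL^-$ has the axioms and rules of $\GL$, the axiom schemata
\[
\J{3}:\ (A \rhd C) \land (B \rhd C) \to (A \lor B) \rhd C, \qquad \J{6}:\ \Box A \leftrightarrow (\neg A) \rhd \bot,
\]
and the rules
\[
\mathbf{R1}:\ \frac{A \to B}{C \rhd A \to C \rhd B}, \qquad \mathbf{R2}:\ \frac{A \to B}{B \rhd C \to A \rhd C}.
\]
A \textit{logic} is a set of formulas containing $\IL^-$ and closed under these rules, Modus Ponens, Necessitation and substitution.
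The least logic containing a logic $L$ and a set $\Gamma$ is denoted by $L(\Gamma)$.
\end{defn}

We identify a scheme with its instance in distinct variables.
We have $\CL = \IL^-(\J{1},\J{2})$ and $\IL = \CL(\J{5})$.

\begin{defn}[\cite{KO}]
An \textit{$\ILS$-frame}, or simply a \textit{frame}, is a triple $\langle W,R,\{S_x\}_{x\in W}\rangle$ such that:
\begin{enumerate}
\item $R$ is a transitive and conversely well-founded relation on $W \neq \emptyset$;
\item each $S_x$ relates points of $R[x] := \{y : xRy\}$ to non-empty subsets of $W$;
\item if $yS_xV$ and $V \subseteq U \subseteq W$, then $yS_xU$.
\end{enumerate}
The operator $\Diamond$ is interpreted by $R$.
We put $x \Vdash A \rhd B$ if $yS_x\{z : z \Vdash B\}$ for all $y \in R[x]$ with $y \Vdash A$.
A logic $L$ is \textit{complete} if every formula outside $L$ is refuted in a frame validating $L$.
It has the \textit{finite frame property} if finite frames suffice.
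\end{defn}

A finitely axiomatizable logic with the finite frame property is decidable, since both it and its complement are recursively enumerable.
We use the following facts freely.

\begin{fact}[{\cite[Sections 2 and 3]{KO}}]\label{F}\leavevmode
\begin{enumerate}
\item $\IL^-$ proves $\Box\neg A \to A \rhd B$ and $\Box(A \to B) \to (B \rhd C \to A \rhd C)$.
\item Over $\IL^-$, the scheme $\J{1}$ is equivalent to $A \rhd A$; $\J{2}_+$ implies $\J{2}$ and $\J{4}_+$; each of $\J{2}$ and $\J{4}_+$ implies $\J{4}$; and $\J{1}$ with $\J{2}$ implies $\J{2}_+$.
\item Every frame validates $\IL^-$.
A frame validates $\J{1}$ iff $xRy$ implies $yS_x\{y\}$.
It validates $\J{4}_+$ iff $yS_xV$ implies $yS_x(V \cap R[x])$.
It validates $\J{5}$ iff $xRyRz$ implies $yS_x\{z\}$.
\item If a frame validates $\IL$, then restricting each $S_x$ to subsets of $R[x]$ gives a generalized Veltman frame in the usual sense, validating the same formulas.
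\end{enumerate}
\end{fact}

\section{Lemmas for proofs of the finite frame property}\label{S:lem}

In this section, we work with algebras.
An \textit{$\IL^-$-algebra} is a Boolean algebra with operations $\Diamond$ and $\rhd$ satisfying
\begin{description}
\item[(A1)] $\Diamond 0 = 0$, \ $\Diamond(a \lor b) = \Diamond a \lor \Diamond b$, \ $\Diamond a = \Diamond(a \land \neg\Diamond a)$;
\item[(A2)] $(a \lor b) \rhd c = (a \rhd c) \land (b \rhd c)$, \ $a \rhd 0 = \neg\Diamond a$, \ $a \rhd b \leq a \rhd (b \lor c)$.
\end{description}
These conditions restate the axioms and rules of $\IL^-$.
As in $\GL$, they imply $\Diamond\Diamond a \leq \Diamond a$.
The formulas valid in an $\IL^-$-algebra form a logic.
The Lindenbaum algebra of a logic $L$ validates $L$, and its canonical valuation $v$ satisfies $v(A)=1$ iff $L \vdash A$.
The subsets of a frame form an $\IL^-$-algebra, its \textit{complex algebra}, which validates the same formulas as the frame.

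\begin{lem}\label{L:fin}
Every finite non-trivial $\IL^-$-algebra is isomorphic to the complex algebra of a finite frame.
\end{lem}
\begin{proof}
Let $W$ be the set of atoms.
Put $xRy$ iff $x \leq \Diamond y$, and $yS_xV$ iff $xRy$ and $x \leq y \rhd \bigvee V$.
Then $R$ is transitive.
It is irreflexive, since $x \leq \Diamond x$ would give $\Diamond x = \Diamond 0 = 0$.
By (A2), $S_x$ is monotone and $yS_x\emptyset$ never holds.
Also $x \leq a \rhd b$ iff $x \leq y \rhd b$ for all atoms $y \leq a$, and the latter inequality is automatic if $y \notin R[x]$.
Hence $V \mapsto \bigvee V$ is an isomorphism.
\end{proof}

\begin{lem}\label{L:loc}
Let $\fA$ be an $\IL^-$-algebra with $\Diamond^n 1 = 0$, and let $X \subseteq \fA$ be finite.
Then the closure of $X$ under the Boolean operations and $\Diamond$ is finite.
If $\fA$ validates $\J{4}_+$, then the whole subalgebra generated by $X$ is finite.
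\end{lem}
\begin{proof}
Let $z_k := \Box^k 0$, so that $z_0 = 0$ and $z_n = 1$.
We have
\begin{equation}\label{E:z}
\begin{split}
z_{k+1} \land \Diamond a &= z_{k+1} \land \Diamond(a \land z_k),\\
z_{k+1} \land (a \rhd b) &= z_{k+1} \land ((a \land z_k) \rhd (b \land z_k)),
\end{split}
\end{equation}
where the second equation uses Fact \ref{F}.1 and $\J{4}_+$.
Let $Y$ be the closure in question and $Y_k := \{a \land z_k : a \in Y\}$.
Then $Y_0 = \{0\}$.
Suppose $Y_k$ is finite.
Every element of $Y$ is a Boolean combination of elements of $X$ and values of modal operations on $Y$.
By (\ref{E:z}), these have only finitely many meets with $z_{k+1}$.
So $Y_{k+1}$ is a finitely generated Boolean algebra with top $z_{k+1}$, and is finite.
Thus $Y = Y_n$ is finite.
\end{proof}

For $m \in \fA$, the \textit{relativization} $\fA_m$ is the Boolean algebra of all $a \leq m$ with
\[
\Diamond_m a := m \land \Diamond a, \qquad a \rhd_m b := m \land (a \rhd b).
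\]
It satisfies (A1) and (A2), because $a \land \neg\Diamond_m a = a \land \neg\Diamond a$ for $a \leq m$.

\begin{lem}\label{L:max}
Let $\fB$ be a finite Boolean subalgebra of an $\IL^-$-algebra $\fA$, with atoms $t_1,\ldots,t_n$, and let $m := \bigvee_i (t_i \land \neg\Diamond t_i)$.
Then:
\begin{enumerate}
\item $b \leq (b \land m) \lor \Diamond(b \land m)$ for all $b \in \fB$;
\item $\Diamond_m^n m = 0$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $m_i := t_i \land m = t_i \land \neg\Diamond t_i$.

1. We have $t_i \leq m_i \lor \Diamond t_i = m_i \lor \Diamond m_i$ by (A1). Take joins.

2. The element $\Diamond_m^n m$ is the join of all $m_{i_0} \land \Diamond(m_{i_1} \land \Diamond(\cdots \land \Diamond m_{i_n}))$.
In each of these some index $i$ occurs twice.
By transitivity, the subterm starting at its first occurrence is below $m_i \land \Diamond m_i = 0$.
\end{proof}

\section{Modal completeness of tame extensions of $\IL^-$}\label{S:tame}

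In this section, we replace the six schemata of \cite{KO} by a syntactic class of axioms.

\begin{defn}
A formula is \textit{tame} if it satisfies the following conditions:
\begin{enumerate}
\item no subformula $B \rhd C$ occurs in the scope of a modal operator;
\item every occurrence of a subformula $\Diamond B$ in the scope of a modal operator is negative.
\end{enumerate}
\end{defn}

Every non-iterative formula, that is, every formula of modal depth at most one, is tame.
This includes $\J{1}$, $\J{2}$, $\J{2}_+$, $\J{4}$ and $\J{4}_+$.
The axiom $\J{5}$ is tame, and so are the principles
\[
\mathbf{W}:\ p \rhd q \to p \rhd (q \land \Box\neg p), \qquad \mathbf{F}:\ p \rhd \Diamond p \to \Box\neg p.
\]

\begin{thm}\label{T:tame}
For every set $\Gamma$ of tame formulas, $\IL^-(\Gamma)$ has the finite frame property.
If $\Gamma$ is finite, then $\IL^-(\Gamma)$ is decidable.
\end{thm}
\begin{proof}
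Suppose $\IL^-(\Gamma) \nvdash A$.
Let $\fA$ be the Lindenbaum algebra and $v$ its canonical valuation.
Let $\fB$ be the Boolean subalgebra generated by the values of the subformulas of $A$, and take $t_i$ and $m$ as in Lemma \ref{L:max}.
Let $\fC$ be the closure in $\fA_m$ of the elements $t_i \land m$ under the Boolean operations and $\Diamond_m$.
It is finite by Lemmas \ref{L:loc} and \ref{L:max}.

Let $W$ be the set of atoms of $\fC$.
For $x \in W$, let $t(x)$ be the atom of $\fB$ above $x$.
Put $xRy$ iff $x \leq \Diamond y$.
Since $\Diamond_m y \in \fC$, we have $x \land \Diamond y = 0$ otherwise.
As in Lemma \ref{L:fin}, $R$ is transitive and irreflexive.

By Lemma \ref{L:max}.1, $\neg m \leq \bigvee_{x \in W}(t(x) \land \Diamond x)$.
So we can write $\neg m$ as the join of pairwise disjoint elements $c_x \leq t(x) \land \Diamond x$.
The elements $e_x := x \lor c_x$ form a partition of $1$, and
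\begin{equation}\label{E:e}
x \leq e_x \leq t(x) \land (x \lor \Diamond x).
\end{equation}
For each $x \in W$, choose an ultrafilter $F_x$ of $\fA$ containing $x$.
Define Boolean homomorphisms $h : \mathcal{P}(W) \to \fA$ and $g : \fA \to \mathcal{P}(W)$ by
\[
h(V) := \bigvee_{x \in V} e_x, \qquad g(a) := \{x \in W : a \in F_x\}.
\]
By (\ref{E:e}), $gh$ is the identity on $\mathcal{P}(W)$, and $hg$ is the identity on $\fB$.
We equip $\mathcal{P}(W)$ with the operations
\[
\Diamond^* V := g(\Diamond h(V)), \qquad U \rhd^* V := g(h(U) \rhd h(V)).
\]
These satisfy (A2) because $g$ and $h$ are Boolean homomorphisms.
By (\ref{E:e}), $\Diamond e_y = \Diamond y$, and hence $\Diamond^* V = \{x : R[x] \cap V \neq \emptyset\}$.
So (A1) holds too.
Moreover, if $xRy$, then $e_x \leq x \lor \Diamond x \leq \Diamond y$.
Therefore
\begin{equation}\label{E:key}
h(\Diamond^* V) \leq \Diamond h(V).
\end{equation}

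First, we show that $\mathcal{P}(W)$ validates each $C \in \Gamma$.
Let $u$ be a valuation in $\mathcal{P}(W)$, and let $\bar u$ be the valuation in $\fA$ with $\bar u(p) = h(u(p))$.
We claim the following for each occurrence of a subformula $B$ in $C$.
\begin{itemize}
\item[(i)] If it is in the scope of a modal operator, then $\bar u(B) \leq h(u(B))$ when it is positive, and $h(u(B)) \leq \bar u(B)$ when it is negative.
\item[(ii)] If it is not, then $g(\bar u(B)) \subseteq u(B)$ when it is positive, and $u(B) \subseteq g(\bar u(B))$ when it is negative.
\end{itemize}
Both are proved by induction on $B$.
Variables and Boolean connectives are immediate.
By tameness, the only other case of (i) is a negative occurrence of $\Diamond D$.
There (\ref{E:key}) gives $h(\Diamond^* u(D)) \leq \Diamond h(u(D)) \leq \Diamond \bar u(D)$.
For (ii), consider a positive occurrence of $D \rhd E$.
By (i), $h(u(D)) \leq \bar u(D)$ and $\bar u(E) \leq h(u(E))$.
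Thus $\bar u(D \rhd E) \leq h(u(D)) \rhd h(u(E))$, and applying $g$ gives the claim.
For a negative occurrence all these inequalities are reversed, and $\Diamond D$ is treated in the same way.
Since $\bar u(C) = 1$, (ii) gives $u(C) = W$.

Secondly, we refute $A$.
Let $u(p) := g(v(p))$.
Since $hg$ is the identity on $\fB$, we have
\[
\Diamond^* g(b) = g(\Diamond b), \qquad g(b) \rhd^* g(c) = g(b \rhd c) \qquad (b,c \in \fB).
\]
Hence $u(B) = g(v(B))$ for all subformulas $B$ of $A$.
As $g$ is injective on $\fB$ and $v(A) \neq 1$, we get $u(A) \neq W$.
Lemma \ref{L:fin} completes the proof.
\end{proof}

The theorem applies to every $L \in \Tw$, and also to $L(\mathbf{W})$ and $L(\mathbf{F})$.

\begin{cor}
Continuum many logics between $\IL^-$ and $\IL$ have the finite frame property.
\end{cor}
\begin{proof}
For a prime $k$, let $C_k$ be the tame formula $\bigwedge_{i \in \mathbb{Z}/k}(p_i \rhd p_{i+1}) \to p_0 \rhd p_0$, which follows from $\J{1}$.
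For a prime $l$, consider the frame consisting of a root $x$ and $R[x] = \mathbb{Z}/l$, with no other $R$-edges, where $iS_xV$ iff $i+1 \in V$.
If the antecedent of $C_k$ holds at $x$, then the part of $\mathbb{Z}/l$ where $p_0$ holds is closed under adding $k$.
For $k \neq l$ this part is empty or everything, so $C_k$ is valid.
For $k = l$, making $p_i$ true exactly at $i$ refutes $C_k$.
Thus different sets of primes give different logics.
\end{proof}

\section{Modal completeness of subframe logics}\label{S:sub}

In this section, we allow arbitrary nesting of modal operators.

\begin{defn}
A logic $L$ is a \textit{subframe logic} if $\fA_m$ validates $L$ whenever $\fA$ validates $L$ and $m \in \fA$.
\end{defn}

This property has a syntactic description.
Call a formula \textit{bounded} if it tautologically implies a disjunction of propositional variables.
For example, $p \lor q$ and $p \land B$ are bounded.
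A formula is \textit{guarded} if every argument of $\Diamond$ or $\rhd$ that occurs positively in it is bounded.

For a variable $s$ not in $A$, let $A^s$ result from $A$ by replacing, recursively, every argument $B$ of a modal operator by $s \land B^s$.
Then $s \to A^s$ is guarded.
If $v(s) = m$, an induction shows that $m \land v(A^s)$ is the value of $A$ in $\fA_m$ under the valuation $p \mapsto m \land v(p)$.
Hence
\begin{equation}\label{E:rel}
\fA \text{ validates } s \to A^s \iff \text{every } \fA_m \text{ validates } A.
\end{equation}

\begin{prop}\label{P:guard}
A logic is a subframe logic if and only if it is $\IL^-(\Gamma)$ for some set $\Gamma$ of guarded formulas.
\end{prop}
\begin{proof}
$(\Rightarrow)$: By (\ref{E:rel}), a subframe logic $L$ contains $s \to A^s$ for each $A \in L$.
Substituting $\top$ for $s$ recovers $A$.

$(\Leftarrow)$: Let $C$ be guarded and valid in $\fA$.
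Assign elements below $m$ to the variables, and write $u(B)$ and $u_m(B)$ for the resulting values of $B$ in $\fA$ and in $\fA_m$.
We show by induction that $m \land u(B) \leq u_m(B)$ for positive occurrences of $B$ in $C$, and $u_m(B) \leq u(B)$ for negative ones.
The Boolean cases are immediate.
If $B$ is a positive argument of a modal operator, then $u(B) \leq m$ by boundedness, so the induction hypothesis gives $u(B) \leq u_m(B)$.
The modal cases now follow, since $\Diamond$ is monotone and $\rhd$ is antitone on the left and monotone on the right.
Thus $u_m(C) = m$.
\end{proof}

The six schemata in the introduction are guarded, so all members of $\Tw$ are subframe logics.

\begin{thm}\label{T:sub}
Every subframe logic containing $\IL^-(\J{2}_+,\J{5})$ has the finite frame property.
\end{thm}
\begin{proof}
Let $L$ be such a logic and suppose $L \nvdash A$.
Let $\fA$ be the Lindenbaum algebra of $L$, and define $v$, $\fB$ and $m$ as in the proof of Theorem \ref{T:tame}.
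For $b \in \fB$, Lemma \ref{L:max}.1 gives $b \land \neg m \leq \Diamond(b \land m)$.
So by $\J{5}$,
\begin{equation}\label{E:up}
(b \land \neg m) \rhd (b \land m) = 1.
\end{equation}
We claim that for all $a,b \in \fB$,
\begin{equation}\label{E:same}
a \rhd b = (a \land m) \rhd (b \land m).
\end{equation}
Since $b = (b \land \neg m) \lor (b \land m)$, (\ref{E:up}) and $\J{2}_+$ give $a \rhd b \leq a \rhd (b \land m)$, which is below the right-hand side.
Conversely, the right-hand side is below $(a \land m) \rhd b$.
By $\J{2}$ and (\ref{E:up}) for $a$, it is also below $(a \land \neg m) \rhd b$.
Hence it is below $a \rhd b$ by $\J{3}$.
This proves (\ref{E:same}), and the case $b = 0$ gives $\Diamond a = \Diamond(a \land m)$.

Evaluate each variable $p$ in $\fA_m$ as $m \land v(p)$.
By (\ref{E:same}) and induction, every subformula $B$ of $A$ receives the value $m \land v(B)$.
Since $\neg v(A)$ is a non-zero element of $\fB$, Lemma \ref{L:max}.1 shows $m \land \neg v(A) \neq 0$.
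Thus $A$ is refuted in $\fA_m$.

As $L$ is a subframe logic, $\fA_m$ validates $L$, and in particular $\J{4}_+$.
By Lemmas \ref{L:loc} and \ref{L:max}.2, the subalgebra of $\fA_m$ generated by the values of the variables of $A$ is finite.
It validates $L$ and refutes $A$, so Lemma \ref{L:fin} applies.
\end{proof}

We apply the theorem to the principles studied in interpretability logic.
Where the usual formulation has a schematic letter $C$, we write $\neg r$, which gives an equivalent axiom.
\begin{description}
\item[$\mathbf{M}$] $p \rhd q \to (p \land \Box\neg r) \rhd (q \land \Box\neg r)$;
\item[$\mathbf{M_0}$] $p \rhd q \to (\Diamond p \land \Box\neg r) \rhd (q \land \Box\neg r)$;
\item[$\mathbf{P}$] $p \rhd q \to \Box(p \rhd q)$;
\item[$\mathbf{P_0}$] $p \rhd \Diamond q \to \Box(p \rhd q)$;
\item[$\mathbf{R}$] $p \rhd q \to \neg(p \rhd r) \rhd (q \land \Box\neg r)$.
\end{description}
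Goris and Joosten \cite{GJ} found two further series of principles valid in all reasonable arithmetical theories.
The slim series is axiomatized by the formulas $\widetilde{\mathbf{R}}_n := X_n \to Y_n \rhd Z_n$ for $n \geq 0$, where
\begin{align*}
X_0 &:= p_0 \rhd q_0, \qquad Y_0 := \neg(p_0 \rhd r_0), \qquad Z_0 := q_0 \land \Box\neg r_0,\\
X_{n+1} &:= p_{n+1} \rhd (q_{n+1} \land X_n),\\
Y_{n+1} &:= \neg(p_{n+1} \rhd r_{n+1}) \land (s_{n+1} \rhd Y_n),\\
Z_{n+1} &:= q_{n+1} \land X_n \land \Box\neg r_{n+1} \land (s_{n+1} \rhd p_n) \land (s_{n+1} \rhd Z_n).
\end{align*}
The broad series consists of $\mathbf{R}$ and, for $n \geq 1$, the formulas
\[
\mathbf{R}^n := p \rhd q \to (U_n \land (s_n \rhd p)) \rhd (q \land \Box\neg r),
\]
where $U_1 := \Diamond\neg(s_1 \rhd r)$ and $U_{n+1} := \Diamond((s_n \rhd s_{n+1}) \land U_n)$.

\begin{cor}\label{C:WR}
Let $\Gamma$ be any set of principles among $\mathbf{W}$, $\mathbf{F}$, $\mathbf{M}$, $\mathbf{M_0}$, $\mathbf{P}$, $\mathbf{P_0}$, $\mathbf{R}$, $\widetilde{\mathbf{R}}_n$ and $\mathbf{R}^n$.
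Then $\IL(\Gamma)$ is complete with respect to its finite generalized Veltman frames.
Moreover, $\mathbf{ILWR} = \IL(\mathbf{W},\mathbf{R})$ is decidable, and so is its extension by both entire series.
\end{cor}
\begin{proof}
All these formulas are guarded.
For the first seven this is seen by inspection.
In $\widetilde{\mathbf{R}}_n$, the only unbounded arguments are the $Y_k$.
In $\mathbf{R}^n$, they are $U_n \land (s_n \rhd p)$ and the arguments of the leading $\Diamond$ of each $U_k$.
All of these occur negatively.
So the first assertion follows from Proposition \ref{P:guard}, Theorem \ref{T:sub} and Fact \ref{F}.4, and the decidability of $\mathbf{ILWR}$ follows from it.

For the last assertion, it suffices to decide whether a frame for $\IL$ with $d$ points validates both series.
Such a frame validates $\Box^d\bot$.
If $n \geq d$, then $U_n$ is false everywhere, so $\mathbf{R}^n$ is valid.
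In $\widetilde{\mathbf{R}}_n$, each occurrence of $X_k$, $Y_k$ or $Z_k$ is under at least $n-k$ modal operators.
So for $n \geq d$, after renaming variables, $\widetilde{\mathbf{R}}_n$ and $\widetilde{\mathbf{R}}_d$ differ only in subformulas under at least $d$ modal operators.
By (\ref{E:z}), such subformulas do not affect truth in the frame.
Hence only the indices $n \leq d$ need to be checked.
\end{proof}

\section{Modal incompleteness with respect to $\ILS$-frames}\label{S:inc}

Since all members of $\Tw$ are subframe logics, one may hope that Theorem \ref{T:sub} holds over $\IL^-$.
In this section, we show that it fails over every member of $\Tw$ to which it does not already apply.

\begin{thm}\label{T:inc}
Suppose that $L_0 \in \Tw$ does not contain $\IL^-(\J{2}_+,\J{5})$.
Then there is a finitely axiomatizable subframe logic $L$ with $L_0 \subseteq L \subseteq \IL$ which is incomplete with respect to $\ILS$-frames.
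\end{thm}

Let
\[
L_1 := \CL, \qquad L_2 := \IL^-(\J{1},\J{4}_+,\J{5}), \qquad L_3 := \IL^-(\J{2},\J{4}_+,\J{5}).
\]
If $L_0 \nvdash \J{5}$, then $L_0 \subseteq L_1$.
If $L_0 \nvdash \J{2}$, then $L_0 \subseteq L_2$.
Otherwise $L_0$ proves neither $\J{2}_+$ nor $\J{1}$, and so $L_0 \subseteq L_3$.
It therefore suffices to treat these three logics, each of which proves $\J{4}_+$.
Define
\begin{align*}
\chi &:= \Diamond(\Box\bot \land q) \land \Diamond(\Box\bot \land \neg q) \land (\Box\bot \rhd q) \land \neg(\Box\bot \rhd (q \land \Box\neg q)),\\
\theta_1 &:= \theta_2 := \neg(\top \rhd p), \qquad \theta_3 := \neg(\top \rhd (p \lor \Box\bot)),\\
\Omega_i &:= \chi \to \neg\Box(p \leftrightarrow \theta_i).
\end{align*}
Let $L_i^* := L_i(s \to \Omega_i^s)$.
This is a subframe logic by Proposition \ref{P:guard}, and it proves $\Omega_i$.
The axiom $\Omega_i$ says that $\theta_i$ has no fixed point above a point satisfying $\chi$.
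We show that fixed points exist in all frames, but not in a certain algebra.
The alternation argument used for the latter is of the kind by which Iwata, Kurahashi and Okawa \cite{IKO} refute the fixed point property for sublogics of $\IL$.

\begin{lem}\label{L:frames}
$L_i^* \subseteq \IL$, and every frame validating $L_i^*$ validates $\neg\chi$.
\end{lem}
\begin{proof}
The logic $\GL$ proves $q \to (q \land \Box\neg q) \lor \Diamond(q \land \Box\neg q)$.
So $\IL \vdash q \rhd (q \land \Box\neg q)$ by $\J{1}$, $\J{3}$ and $\J{5}$.
Then $\J{2}$ gives $\IL \vdash \neg\chi$, and hence $\IL \vdash \Omega_i$.
Since $\IL$ is a subframe logic, it proves $s \to \Omega_i^s$.

Consider a frame validating $L_i^*$, with any value of $q$.
As $\J{4}_+$ is valid, the truth of $\theta_i$ at $x$ depends only on the truth values of $p$ in $R[x]$.
By converse well-foundedness, we can define $p$ recursively so that $p \leftrightarrow \theta_i$ holds everywhere.
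Then $\Omega_i$ implies that $\chi$ is false everywhere.
\end{proof}

Let $W := \mathbb{N} \cup \{e,\omega\}$ with
\[
R[n] := \{0,\ldots,n-1\}, \qquad R[e] := \emptyset, \qquad R[\omega] := \mathbb{N} \cup \{e\}.
\]
A set $V$ is \textit{large at} $n \geq 1$ if $n-1 \in V$, and \textit{large at} $\omega$ if it is infinite.
We define three frames $\mathcal{F}_i$ on $\langle W,R\rangle$ by putting, for $y \in R[x]$,
\begin{align*}
\mathcal{F}_1 &:\quad yS_xV \iff y \in V \text{ or } V \text{ is large at } x;\\
\mathcal{F}_2 &:\quad yS_xV \iff y \in V \text{ or } V \cap R[y] \neq \emptyset \text{ or } V \text{ is large at } x;\\
\mathcal{F}_3 &:\quad yS_xV \iff V \cap R[y] \neq \emptyset \text{ or } (0 \in V \text{ and } V \text{ is large at } x).
\end{align*}

\begin{lem}
The frame $\mathcal{F}_i$ validates $L_i$.
The finite and cofinite subsets of $W$ form a subalgebra $\fA^i$ of its complex algebra.
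\end{lem}
\begin{proof}
The required cases of $\J{1}$, $\J{4}_+$ and $\J{5}$ follow from Fact \ref{F}.3.
For $\J{2}$, assume $yS_xb$ and $x \in b \rhd c$. We show $yS_xc$.
In $\mathcal{F}_1$, we may assume that $c$ is not large at $x$.
Then $b \cap R[x] \subseteq c$, so $b$ is not large at $x$ either, and $y \in b \cap R[x] \subseteq c$.
In $\mathcal{F}_3$, if some $z \in R[y]$ is in $b$, then $zS_xc$, and $yS_xc$ follows from $R[z] \subseteq R[y]$.
Otherwise $0 \in b$, so $0S_xc$.
This means that $0 \in c$ and $c$ is large at $x$, so again $yS_xc$.

Let $b$ be finite or cofinite.
Whether $b$ is large at $n$ is eventually independent of $n$.
The other clauses defining $yS_nb$ do not involve $n$, and the sets $R[n]$ increase.
So the truth of $n \in a \rhd b$ is eventually constant, and $a \rhd b$ is finite or cofinite.
Closure under $\Diamond$ follows from (A2).
\end{proof}

\begin{lem}\label{L:alg}
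The algebra $\fA^i$ validates $L_i^*$ and refutes $\neg\chi$.
\end{lem}
\begin{proof}
Give $q$ the value $\mathbb{N}$.
Then $\Box\bot$ has the value $\{0,e\}$, and $q \land \Box\neg q$ has the value $\{0\}$.
We have $0S_\omega\mathbb{N}$ and $eS_\omega\mathbb{N}$, but not $eS_\omega\{0\}$.
So $\chi$ holds at $\omega$.

By (\ref{E:rel}), it remains to show that each relativization $\fA^i_m$ validates $\Omega_i$.
We evaluate formulas in $\fA^i_m$, and identify $p$ and $q$ with their values.
The value of $\Box\bot$ is $D := \{y \in m : R[y] \cap m = \emptyset\}$.
Suppose that $\chi \land \Box(p \leftrightarrow \theta_i)$ holds at some $x \in m$.

The set $R[x]$ contains two points of $D$.
Since each $R[n]$ is linearly ordered by $R$, we have $x = \omega$.
There is $y \in D \setminus q$ with $yS_\omega q$.
As $y \notin q$ and $R[y] \cap q = \emptyset$, the set $q$ is infinite, and $0 \in q$ if $i = 3$.
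Hence $m$ is cofinite.
Let $k$ be the least natural number in $m$, so that $k = 0$ if $i = 3$.
Then $k \in D \subseteq \{k,e\}$.
Since $\theta_i$ is false on $D$, we have $k \notin p$.

Let $V := p$ if $i = 1,2$, and $V := p \cup D$ if $i = 3$.
Take $n > k+1$ with $n \in m$.
If $V$ is large at $n$, then $yS_nV$ for all $y \in R[n]$; for $i = 3$ we use $0 \in V$.
If $V$ is not large at $n$, then $kS_nV$ fails; for $i = 1,2$ we use $k \notin V$ and $R[k] \cap V = \emptyset$.
Thus $\theta_i$ holds at $n$ iff $V$ is not large at $n$, that is, iff $n-1 \notin p$.
We conclude that $n \in p \Leftrightarrow n-1 \notin p$ for all sufficiently large $n$.
This is impossible, because $p$ is finite or cofinite.
\end{proof}

By Lemma \ref{L:alg}, $L_i^* \nvdash \neg\chi$.
Together with Lemma \ref{L:frames}, this proves Theorem \ref{T:inc}.
Combining it with Theorem \ref{T:sub}, we obtain the following.

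\begin{cor}\label{C:dich}
For $L_0 \in \Tw$, the following are equivalent:
\begin{enumerate}
\item $L_0$ proves $\J{2}_+$ and $\J{5}$.
\item Every subframe logic containing $L_0$ has the finite frame property.
\item Every subframe logic between $L_0$ and $\IL$ is complete with respect to $\ILS$-frames.
\end{enumerate}
\end{cor}

\section{Complexity of the twenty logics}\label{S:cx}

In this section, we sharpen the decidability theorem of \cite{KO} to matching upper and lower bounds.

\begin{thm}\label{T:cx}
Let $L \in \Tw$.
If $L$ proves $\J{4}$ and $\J{5}$, then $L$ is $\PSP$-complete.
Otherwise $L$ is $\EXP$-complete.
\end{thm}

Both classes are closed under complement, so we consider $L$-consistency.
By $\J{6}$, we may now regard $\Diamond B$ as an abbreviation for $\neg(B \rhd \bot)$.

\subsection{Upper bounds}

Fix a formula $A$.
Let $\Sigma$ consist of $\bot$ and all arguments of $\rhd$ in $A$.
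Let $\Phi$ consist of $\bot$, the subformulas of $A$, and all $B \rhd C$ with $B,C \in \Sigma$.
Then $|\Phi| = O(|A|^2)$.
A \textit{type} is a truth assignment $t$ on $\Phi$ which respects the Boolean connectives and makes $\bot \rhd \bot$ true.
We write $t \models B$ for Boolean combinations $B$ of members of $\Phi$.
Let $\hat t$ be the conjunction of the members of $\Phi$ true in $t$ and the negations of the others.
We call $t$ \textit{consistent} if $\hat t$ is $L$-consistent.
Put $t \prec u$ if $t \models \neg\Diamond G$ implies $u \models \neg G \land \neg\Diamond G$ for all $G \in \Sigma$.
This relation is transitive.

For a type $t$ and $E \in \Sigma$, let $N^t_E$ be the disjunction of the following formulas:
\begin{itemize}
\item all $G \in \Sigma$ with $t \models G \rhd E$;
\item $E$, if $L \vdash \J{1}$;
\item $\Diamond E$, if $L \vdash \J{5}$;
\item all $\Diamond G$ with $G \in \Sigma$ and $t \models G \rhd E$, if $L$ proves both $\J{2}$ and $\J{5}$.
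\end{itemize}
By $\J{3}$, we have $L \vdash \hat t \to N^t_E \rhd E$.
Let $T^t_E$ be the set of those formulas in the following table whose scheme is provable in $L$.
\[
\begin{array}{c|c|c|c}
\J{4} & \J{4}_+ & \J{2} & \J{2}_+ \\ \hline
\top & \neg E & \neg N^t_E & \neg N^t_E \land \neg E
\end{array}
\]

\begin{defn}
For all $D,E \in \Sigma$ with $t \not\models D \rhd E$, the type $t$ has the following \textit{demands}.
\begin{itemize}
\item $D \land \neg N^t_E$ is an \textit{inner demand}.
\item For each $B \in \Sigma$ with $t \models D \rhd B$, the formulas $B \land T$ with $T \in T^t_E$ are \textit{inner demands}, and $B \land \neg E$ is an \textit{outer demand}.
\end{itemize}
Let $P_0 := \emptyset$.
Let $P_{k+1}$ be the set of types $t$ such that all outer demands of $t$ are $L$-consistent, and each inner demand of $t$ is true in some $u \in P_k$ with $t \prec u$.
The sets $P_k$ increase. Let $P$ be their union.
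\end{defn}

The next lemma adapts the existence lemmas of \cite[Section 4]{KO}, which use critical successors in the style of \cite{dJV,Ign}.
The gain here is that $\Phi$ has polynomial size.

\begin{lem}\label{L:dem}
Let $t$ be consistent.
Then its outer demands are $L$-consistent, and $L \vdash \hat t \to \Diamond C$ for each of its inner demands $C$.
\end{lem}
\begin{proof}
Take $D,E,B$ as in the definition and write $N$ for $N^t_E$.
If $L \vdash B \to E$, then $\mathbf{R1}$ gives $L \vdash \hat t \to D \rhd E$, which contradicts the consistency of $t$.
For an inner demand $C$, we reason in $L$ from $\hat t \land \Box\neg C$ and derive $D \rhd E$, which contradicts $\hat t$.
Recall that $N \rhd E$ is available.
\begin{itemize}
\item $C = D \land \neg N$: From $\Box(D \to N)$ we get $D \rhd E$.
\item $C = B \land \top$: From $\Box\neg B$ and $\J{4}$ we get $\Box\neg D$, and so $D \rhd E$.
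\item $C = B \land \neg E$: From $\Box(B \to E)$ and $\J{4}_+$ we get $D \rhd E$.
\item $C = B \land \neg N$: From $\Box(B \to N)$ we get $B \rhd E$, and so $D \rhd E$ by $\J{2}$.
\item $C = B \land \neg N \land \neg E$: By $\J{4}_+$ we get $D \rhd (N \lor E)$, and so $D \rhd E$ by $\J{2}_+$. \qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{L:inP}
Every consistent type belongs to $P$.
If $L$ proves $\J{4}$ and $\J{5}$, then every consistent type belongs to $P_{|\Sigma|^2+1}$.
\end{lem}
\begin{proof}
Let $\Gamma,\Delta$ range over maximal $L$-consistent sets, and let $t_\Gamma$ be the type determined by $\Gamma$.
Call $\Delta$ a \textit{successor} of $\Gamma$ if $\Box B \in \Gamma$ implies $B,\Box B \in \Delta$ for all $B$.
In that case $t_\Gamma \prec t_\Delta$.
By L\"ob's axiom, if $\Diamond C \in \Gamma$, then some successor of $\Gamma$ contains $C \land \neg\Diamond C$.

Suppose that some consistent type is outside $P$, and let $H$ be the disjunction of $\hat t$ over all such types.
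Then $H$ is $L$-consistent, and so is $H \land \neg\Diamond H$ by L\"ob's axiom.
Take $\Gamma$ containing the latter formula.
Then $t_\Gamma \notin P$, while the types of all successors of $\Gamma$ are in $P$.
Since $P = P_k$ for some $k$, Lemma \ref{L:dem} gives $t_\Gamma \in P_{k+1}$, a contradiction.

Now assume that $L$ proves $\J{4}$ and $\J{5}$.
Let $c(\Gamma)$ be the number of pairs $(B,E) \in \Sigma^2$ with $\Diamond(B \land \neg E) \in \Gamma$.
Each $\Diamond B$ with $B \in \Sigma$ is counted, up to equivalence, by the pair $(B,\bot)$.
A diamond formula which belongs to a successor of $\Gamma$ also belongs to $\Gamma$.
Let $C$ be an inner demand of $t_\Gamma$, and take a successor $\Delta$ containing $C \land \neg\Diamond C$.
We claim that $c(\Delta) < c(\Gamma)$.

If $C$ is $B \land \top$ or $B \land \neg E$, then $\Diamond C$ is counted and belongs to $\Gamma \setminus \Delta$.
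Otherwise $C$ is $B \land \neg N$ or $B \land \neg N \land \neg E$, where $B \in \Sigma$ and $N = N^{t_\Gamma}_E$.
We distinguish two cases.
\begin{itemize}
\item If $\Diamond E \in \Gamma$, then $\Diamond E \in \Gamma \setminus \Delta$, because $\Diamond E$ is a disjunct of $N$.
\item If $\Box\neg E \in \Gamma$, then by $\J{4}$, $\Box\neg G \in \Gamma$ whenever $G \rhd E \in \Gamma$.
So $\Box(\neg N \land \neg E) \in \Gamma$.
Hence $\Box(B \leftrightarrow C)$ belongs to $\Gamma$ and to $\Delta$, and $\Diamond B \in \Gamma \setminus \Delta$.
\end{itemize}
This proves the claim.
By induction on $c(\Gamma)$, we obtain $t_\Gamma \in P_{c(\Gamma)+1}$.
\end{proof}

\begin{lem}\label{L:model}
There is a model on $P$ whose frame validates $L$, and in which $x \Vdash B$ iff $x \models B$ for all $x \in P$ and $B \in \Phi$.
\end{lem}
\begin{proof}
The \textit{rank} of $x \in P$ is the least $k$ with $x \in P_k$.
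Put $xRy$ if $x \prec y$ and $y$ has smaller rank than $x$.
Then each inner demand of $x$ is true in some member of $R[x]$.
For $E \in \Sigma$, let
\[
K_{x,E} := \{y \in R[x] : y \models \neg N^x_E\}.
\]
The definition of $\prec$ gives $K_{x,\bot} = R[x]$.
The \textit{targets} of $(x,E)$ are the set $\{z \in P : z \models \neg E\}$ and the sets $\{z \in R[x] : z \models T\}$ for $T \in T^x_E$.
For $y \in R[x]$, put $yS_xV$ if $V$ meets every target of $(x,E)$ for all $E \in \Sigma$ with $y \in K_{x,E}$.
Taking $E = \bot$ shows that such a $V$ is non-empty, so this defines a frame.
In its complex algebra, $x \in a \rhd b$ holds iff, for all $E \in \Sigma$ such that $a$ meets $K_{x,E}$, the set $b$ meets every target of $(x,E)$.

We check each scheme under the assumption that $L$ proves it. Write $K$ for $K_{x,E}$.
\begin{itemize}
\item $\J{1}$: Since $E$ is a disjunct of $N^x_E$, the set $K$ is contained in every target of $(x,E)$.
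\item $\J{4}$: The set $R[x] = K_{x,\bot}$ is a target of $(x,\bot)$.
\item $\J{4}_+$: The first target contains the target $\{z \in R[x] : z \models \neg E\}$, and all other targets are subsets of $R[x]$.
So if $V$ meets every target, then so does $V \cap R[x]$.
\item $\J{2}$: Suppose $x \in a \rhd b$ and $x \in b \rhd c$, and let $a$ meet $K$.
Since $K$ is a target, $b$ meets $K$, and so $c$ meets every target.
\item $\J{2}_+$: The set $K' := \{z \in K : z \models \neg E\}$ is a target contained in all the others.
Suppose $x \in a \rhd (b \cup c)$ and $x \in b \rhd c$, and let $a$ meet $K$.
Then $c$ meets $K'$ or $b$ meets $K$.
In both cases $c$ meets every target.
\item $\J{5}$: Let $y \in K$ and $yRz$.
Then $z \in R[x]$, and $y \models \neg\Diamond E$ gives $z \models \neg E \land \neg\Diamond E$.
If $L \vdash \J{2}$, we similarly get $z \models \neg G \land \neg\Diamond G$ for all $G \in \Sigma$ with $x \models G \rhd E$, and so $z \in K$.
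Thus $z$ lies in every target of $(x,E)$.
\end{itemize}

Let each variable in $\Phi$ hold at the types in which it is true.
We prove the equivalence by induction, where only the case of $\rhd$ needs an argument.
If $x \not\models D \rhd E$, then the inner demand $D \land \neg N^x_E$ gives $y \in K_{x,E}$ with $y \Vdash D$.
The truth set of $E$ misses the first target of $(x,E)$, so $x \nVdash D \rhd E$.

Conversely, let $x \models D \rhd B$, and suppose $y \in K_{x,E}$ and $y \Vdash D$.
Then $D$ is not a disjunct of $N^x_E$, so $x \not\models D \rhd E$.
By the inner demands $B \land T$, the truth set of $B$ meets the targets given by $T^x_E$.
The outer demand $B \land \neg E$ is true in some consistent type, which belongs to $P$ by Lemma \ref{L:inP}.
So the first target is met as well, and $x \Vdash D \rhd B$.
\end{proof}

By Lemmas \ref{L:inP} and \ref{L:model}, $A$ is $L$-consistent iff it is true in some member of $P$.
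In that case it has a model with $2^{O(|A|^2)}$ points on a frame for $L$.

Suppose we know which outer demands are $L$-consistent.
Then $P$ can be computed in exponential time.
If $L$ proves $\J{4}$ and $\J{5}$, we need only test membership in $P_{|\Sigma|^2+1}$.
This is done in polynomial space by a recursion of depth $|\Sigma|^2+1$ which runs through the types one at a time.

It remains to supply the information on outer demands.
A formula of modal depth $0$ gives rise to no demands.
For any other formula, the outer demands have smaller modal depth.
Moreover, for $B,E \in \Sigma$, the set of arguments associated with $B \land \neg E$ is a subset of $\Sigma$.
So we apply the procedure to the at most $|\Sigma|^2$ formulas $B \land \neg E$ in order of modal depth, store the answers, and then apply it to $A$.
This proves the upper bounds.

\subsection{Lower bounds}

The logic $\IL$ is conservative over $\GL$, since any finite $\GL$-frame becomes a Veltman frame when $S_x$ is the reflexive closure of $R$ on $R[x]$.
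As $\GL$ is $\PSP$-complete \cite[Theorem 18.29]{CZ}, every $L \in \Tw$ is $\PSP$-hard.

Now suppose that $L$ does not prove both $\J{4}$ and $\J{5}$.
Then $L \subseteq \CL$ or $L \subseteq \IL^-(\J{1},\J{5})$.
For a variable $r$, put
\[
\blacklozenge B := \neg(B \rhd r), \qquad \blacksquare B := \neg\blacklozenge\neg B.
\]
In any model, write $x \leadsto y$ if $xRy$ and not $yS_x\{z : z \Vdash r\}$.
Then $\blacklozenge$ is the ordinary Kripke diamond for $\leadsto$, and ${\leadsto} \subseteq R$.
We use it to encode alternating computations, following Fischer and Ladner \cite{FL}.

Fix an alternating Turing machine which accepts an $\EXP$-complete language in polynomial space \cite{CKS}.
Its states are existential, universal, accepting or rejecting, and each non-halting configuration has two moves, numbered $0$ and $1$.
On input $w$, configurations are words of a fixed polynomial length, with the state attached to the scanned cell.
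After move $j$, the content of a cell is a function $f_j(a,b,c)$ of the previous contents of that cell and its two neighbours; the end markers never change.
We use variables $p_{i,a}$ for ``cell $i$ contains $a$'', and a variable $d$ recording the last move.
Put $d_0 := \neg d$ and $d_1 := d$.
Let $I_w$ describe the initial configuration, and let $H_w$ be the conjunction of formulas expressing the following:
\begin{itemize}
\item each cell has exactly one content, the end markers are in place, and no rejecting state appears;
\item $p_{i-1,a} \land p_{i,b} \land p_{i+1,c} \to \blacksquare(d_j \to p_{i,f_j(a,b,c)})$, for all inner cells $i$ and all $a,b,c,j$;
\item if an existential state appears then $\blacklozenge\top$, and if a universal state appears then $\blacklozenge d_0 \land \blacklozenge d_1$.
\end{itemize}
The formula $A_w := I_w \land H_w \land \Box H_w$ is computable in polynomial time.
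The following lemma completes the proof of Theorem \ref{T:cx}.

\begin{lem}
The machine accepts $w$ if and only if $A_w$ is $L$-consistent.
\end{lem}
\begin{proof}
$(\Leftarrow)$: By Lemmas \ref{L:inP} and \ref{L:model}, $A_w$ holds at a point $x$ of a finite model.
Then $H_w$ holds throughout $\{x\} \cup R[x]$.
By induction along the converse of $R$, whenever a point of this set describes a configuration, the machine accepts from that configuration.
In particular, it accepts $w$.

$(\Rightarrow)$: Take a finite accepting computation tree $Q$, and let $R_0$ be its proper descendant relation.
Evaluate $p_{i,a}$ and $d$ according to their intended meanings.
Add a point $e$ with the same values as some leaf, and make $r$ true only at $e$.
Consider two frames on $Q \cup \{e\}$.
\begin{itemize}
\item Let $R := R_0 \cup (Q \times \{e\})$.
For $y \in R[x]$, put $yS_xV$ iff $y \in V$, or $e \in V$ and $y$ is not a child of $x$.
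This validates $\J{1}$.
It also validates $\J{2}$, since $e \in R[x]$ for $x \in Q$, and $eS_xV$ implies $e \in V$.
So it validates $\CL$.
\item Let $R := R_0$.
For $y \in R[x]$, put $yS_xV$ iff $y \in V$, or $V \cap R[y] \neq \emptyset$, or $e \in V$ and $y$ is not a child of $x$.
This validates $\J{1}$ and $\J{5}$.
\end{itemize}
In both models, $\leadsto$ is exactly the child relation of $Q$.
So $H_w$ holds everywhere, and $A_w$ holds at the root.
One of the two frames validates $L$, and hence $A_w$ is $L$-consistent.
\end{proof}

\section{Concluding Remarks}\label{S:end}

The twenty logics of \cite{KO} are divided in two different ways.
The pair $\J{2}_+$, $\J{5}$ determines whether all subframe extensions are complete, and the pair $\J{4}$, $\J{5}$ determines the complexity.
In particular, $\CL$ is $\EXP$-complete, although adding the single axiom $\J{5}$ gives the $\PSP$-complete logic $\IL$.

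Our general theorems produce $\ILS$-frames.
They cannot produce ordinary Veltman prestructures in general, since the eight incomplete logics of \cite{KO} have tame and guarded axioms.
The classification in \cite{KO} for that semantics is therefore not superseded.
Also, Lemma \ref{L:loc} gives only a non-elementary bound on the size of frames for logics outside $\Tw$.
We leave the following questions open.

\begin{prob}
Is it decidable, given a finite set $\Gamma$ of tame formulas, whether $\IL^-(\Gamma)$ is complete with respect to Veltman prestructures?
\end{prob}

\begin{prob}
What is the complexity of $\mathbf{ILWR}$?
\end{prob}

\end{document}
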